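\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\la{\lambda}
\newcommand\be{\beta}
\newcommand\al{\alpha}
\newcommand\om{\omega}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\GG{{\mathfrak G}}
\newcommand\sS{{\mathsf S}}
\newcommand\sT{{\mathsf T}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\crit}{crit}

\begin{document}

\title{Raising operator and tableau formulas for skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E14; Secondary 14M15, 14N15, 05E05}

\begin{abstract}
Tamvakis proved that the theta polynomials, which are defined by raising
operators, are generating functions for tableaux on a Young diagram. We
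extend this identity to all skew diagrams. The raising operator side
becomes a Jacobi-Trudi determinant, acted on by one operator for the outer
shape and another for the inner shape. We prove such formulas for the skew
double Grothendieck polynomials of types B, C, and D. This answers a
question which Tamvakis posed in equivariant cohomology, and does so in
equivariant $K$-theory. In type D the $K$-theoretic formula appears to be
new even for straight shapes.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A Schur function is both a Jacobi-Trudi determinant and a sum over Young
tableaux, and the two expressions continue to agree on skew diagrams. In
Schubert calculus, the skew identity computes the Schubert polynomials of
321-avoiding permutations \cite{BJS}, and it extends to their double
Grothendieck polynomials \cite{ACT, M}. For skew Schur $Q$-functions, a
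Pfaffian takes the place of the determinant \cite{JP}. This article
supplies the corresponding identity for the shapes which index the Schubert
classes on arbitrary symplectic and orthogonal Grassmannians.

Fix $k\geq 0$. A partition is {\em $k$-strict} if it has no repeated part
greater than $k$. For such a partition $\la$, let $\cC(\la)$ be the set of
pairs $i<j$ with $\la_i+\la_j>2k+j-i$. Define $q_p$ and $\vartheta_p$ by
\[
\sum_p q_pt^p=\prod_r\frac{1+z_rt}{1-z_rt},\qquad
\sum_p\vartheta_pt^p=\prod_{c=1}^k(1+x_ct)\,\sum_pq_pt^p,
\]
and let $R_{ij}$ be Young's operator, which raises $\la_i$ and lowers
$\la_j$ by one. The main theorem of \cite{T1} is the identity
\begin{equation}\label{old}
\frac{\prod_{i<j}(1-R_{ij})}{\prod_{(i,j)\in\cC(\la)}(1+R_{ij})}\,
\vartheta_{\la_1}\vartheta_{\la_2}\cdots=\sum_U2^{n(U)}(zx)^U,
\end{equation}
summed over the $k$-bitableaux $U$ of shape $\la$. Its left hand side is
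the theta polynomial of Buch, Kresch, and Tamvakis \cite{BKT1}.

The two sides of \eqref{old} have since been generalized separately. The
raising operator side was extended to even orthogonal Grassmannians
\cite{BKT2}, to equivariant cohomology and degeneracy loci
\cite{IM, TW, T3, AF}, and, in types B and C, to $K$-theory
\cite{HIMN1, HIMN2}. These formulas have no inner shape. The tableau side
was extended to type D \cite{T2} and then, for all skew shapes $\la/\mu$,
to double Schubert polynomials \cite{T4} and double Grothendieck
polynomials \cite{T5}. In \cite[Remark 2]{T4}, Tamvakis records as an open
question the problem of finding raising operator formulas in the skew case,
for theta and for eta polynomials.

Our main result answers this question. Let $L_{ij}$ be the operator which
lowers $\mu_i$ and raises $\mu_j$ by one. In its simplest form, the result
says that for any $k$-strict partitions $\la$ and $\mu$ with at most $m$
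parts,
\begin{equation}\label{simple}
\frac{\prod_{(i,j)\in\cC(\mu)}(1+L_{ij})}{\prod_{(i,j)\in\cC(\la)}(1+R_{ij})}\,
\det\bigl(q_{\la_i-\mu_j+j-i}\bigr)_{1\leq i,j\leq m}=\sum_T2^{n(T)}z^T.
\end{equation}
The products are over pairs with $j\leq m$, and the sum is over the
$k$-tableaux of shape $\la/\mu$. Such tableaux need not exist even when
$\mu\subset\la$, and then the left hand side vanishes. The full statement in
types B and C is that the skew double Grothendieck polynomial is given by
\begin{equation}\label{main}
\GG_{\la/\mu}(Z;X,Y)=
\frac{\prod_{(i,j)\in\cC(\mu)}(1+L_{ij}+\be\,\sS_i)}
{\prod_{(i,j)\in\cC(\la)}(1+R_{ij}+\be\,\sT_i)}\,
\det\bigl(c^{ij}_{\la_i-\mu_j+j-i}\bigr)_{1\leq i,j\leq m}.
\end{equation}
Here $\sT_i$ raises $\la_i$, $\sS_i$ lowers $\mu_i$, and the $c^{ij}_p$ are
the coefficients of an explicit product (Theorem \ref{thmBC}). When the
skew shape admits tableaux, $\GG_{\la/\mu}$ is the generating function for
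the set-valued tableaux of \cite{T5}. Identity \eqref{old} is the case
$\mu=\emptyset$, $Y=0$, $\be=0$ in type C.

In type D we obtain a signed sum of expressions of the same kind (Theorem
\ref{thmD}). Some of its terms are multiples of $\be$, and so are not seen
in cohomology. We know of no earlier Giambelli formula of this sort in the
$K$-theory of non-maximal even orthogonal Grassmannians, even for
$\mu=\emptyset$. The tableau expansions of \cite{T1,T4,T5} and our formulas
together give both sides of \eqref{old} for every skew shape in types B, C,
and D. Weyl group elements which are not skew are not treated here.

All three types follow from one contour integral, and the proof does not
assume any earlier Giambelli or Pieri formula. Several of its ideas have
precedents. Combining one Schubert condition with a push-forward along
another is the approach of Anderson, Chen, and Tarasca \cite{ACT} in type
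A. The numerator in \eqref{simple} is the algebraic form of the isotropy
conditions in the Gysin formulas of Darondeau and Pragacz \cite{DP, D},
while denominators like ours occur in the work of Kazarian \cite{Ka} and in
\cite{AF,HIMN1}. Divided differences were used to prove Giambelli formulas
in \cite{IM,TW,T3}, and our localization argument follows \cite{IMN,KN}.

We recall the Grothendieck polynomials and skew elements in \S\ref{prelim}.
In \S\ref{ddsec} we attach a product to each shape and determine how
divided differences act on it; this one computation serves for both $\la$
and $\mu$. The integral formula is proved in \S\ref{giam}. In
\S\ref{rosec} we rewrite it using raising operators and deduce the tableau
identities.

\section{Skew Grothendieck polynomials}\label{prelim}

\subsection{}
Let $\be$ be a parameter, and write
\[
\hat t=1+\be t,\quad \bar t=-t/\hat t,\quad
u\oplus t=u+t\hat u,\quad u\ominus t=u\oplus\bar t=(u-t)/\hat t.
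\]
We use variables $X=(x_1,x_2,\ldots)$, $Y=(y_1,y_2,\ldots)$ and a finite
set of variables $Z$, and put $x_{-c}=\bar x_c$, $y_{-c}=\bar y_c$.

Let $W_n$ be the Weyl group of type $\mathrm B_n$, $\mathrm C_n$, or
$\mathrm D_n$, viewed as a group of signed permutations. Its simple
reflections are the transpositions $s_1,\ldots,s_{n-1}$, together with the
sign change $s_0$ in types B and C, or $s_\Box=s_0s_1s_0$ in type D. The
idCoxeter algebra has generators $\eta_s$, subject to the braid relations
and $\eta_s^2=\be\eta_s$, and a basis $\eta_w$, $w\in W_n$. Set
$h_i(t)=1+t\eta_{s_i}$,
\[
A_i(t)=h_{n-1}(t)\cdots h_i(t),\qquad A'_i(t)=h_i(t)\cdots h_{n-1}(t),
\]
and let $F(t)$ be $A_1h_0A_1'$, $A_1h_0^2A_1'$, or $A_2h_1h_\Box A_2'$ in
type B, C, or D, respectively. The {\em double Grothendieck polynomial}
$\GG_w(Z;X,Y)$ of Kirillov and Naruse \cite{KN} is the coefficient of
$\eta_w$ in
\[
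A'_{n-1}(y_{n-1})\cdots A'_1(y_1)\,\prod_{z\in Z}F(z)\,
A_1(x_1)\cdots A_{n-1}(x_{n-1}).
\]
At $\be=0$ it is the double Schubert polynomial of \cite{IMN}, up to the
sign of $Y$. It does not depend on $n$, is symmetric in $Z$, and is
unchanged when $0$ or a pair $t,\bar t$ is adjoined to $Z$
\cite[Lemma 3, Prop.\ 4]{KN}. Since $A_i'(t)A_i(\bar t)=1$, we have
\begin{equation}\label{atone}
\GG_w(\emptyset;\bar Y,Y)=\delta_{w,1}.
\end{equation}

Signed permutations act on functions of $Z$ and $X$ with this symmetry and
cancellation property. For $i\geq1$, $s_i$ exchanges $x_i$ and $x_{i+1}$,
while
\[
(s_0f)(Z;x_1,x_2,\ldots)=f(Z\cup\{x_1\};\bar x_1,x_2,\ldots).
\]
Let $\al_i=x_i\ominus x_{i+1}$ for $i\geq 1$, and
$\al_\Box=\bar x_1\oplus\bar x_2$. Let $\al_0=\bar x_1$ in type B and
$\al_0=\bar x_1\oplus\bar x_1$ in type C. The divided differences
\[
\pi_sf=(f-\hat\al_s\,sf)/\al_s
\]
satisfy the braid relations and $\pi_s^2=-\be\pi_s$ \cite[Prop.\ 1]{KN}, so
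$\pi_w$ may be defined using any reduced word for $w$. If $sg=g$, then
$\pi_s(gf)=g\,\pi_sf$ and $\pi_sg=-\be g$. We write $\pi^x_s$ for these
operators and $\pi^y_s$ for their analogues with $Y$ in place of $X$. By
\cite[Cor.\ 1]{KN},
\begin{equation}\label{dd}
\pi^x_s\GG_w=\begin{cases}\GG_{ws}&\text{if }\ell(ws)<\ell(w),\\
-\be\GG_w&\text{otherwise,}\end{cases}\qquad
\pi^y_s\GG_w=\begin{cases}\GG_{sw}&\text{if }\ell(sw)<\ell(w),\\
-\be\GG_w&\text{otherwise.}\end{cases}
\end{equation}

\subsection{}\label{grass}
Fix $k\geq0$, with $k\geq1$ in type D. (As in \cite{T4}, the maximal
Grassmannian elements of type D are included in the case $k=1$.) Let $W_P$
be generated by the simple reflections other than $s_k$, where we also omit
$s_\Box$ if $k=1$ in type D. The shortest representatives $w$ of the cosets
$wW_P$ are called {\em $k$-Grassmannian}. For such $w$, the numbers
$a_i=w(k+i)$ increase, and the {\em shape} $\la$ of $w$ is given by
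\[
\la_i=\begin{cases}
k+|a_i|&\text{if $a_i<0$, in types B and C},\\
k-1+|a_i|&\text{if $a_i<0$, in type D},\\
\#\{j\leq k: |w(j)|>a_i\}&\text{if $a_i>0$}.
\end{cases}
\]
This is a $k$-strict partition. In type D a shape also carries a type in
$\{0,1,2\}$. The shape determines $w=w_\la$, and $\ell(w_\la)=|\la|$. The
pair $(\la,\mu)$ is {\em compatible} if
$\ell(w_\la w_\mu^{-1})=|\la|-|\mu|$. In this case $\mu\subset\la$, and
$w_\la w_\mu^{-1}$ is called a {\em skew element}. See \cite[\S1.3]{T5} for
these facts. For any two shapes, we define
\[
\GG_{\la/\mu}=\pi^x_{w_\mu}\GG_{w_\la}.
\]
By \eqref{dd}, this is the skew Grothendieck polynomial
$\GG_{w_\la w_\mu^{-1}}$ if $(\la,\mu)$ is compatible, and is a multiple of
$\be$ otherwise.

If $a_j>0$, then counting the positions where $|w|$ takes the values
$1,\ldots,a_j$ gives
\begin{equation}\label{count}
a_j+\#\{h: a_h<-a_j\}=k+j-\la_j.
\end{equation}
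In types B and C we have, for $i<j$,
\begin{equation}\label{Cset}
(i,j)\in\cC(\la)\iff a_i+a_j<0.
\end{equation}
This is clear if $a_i$ and $a_j$ have the same sign. Otherwise let $r$ be
the cardinality in \eqref{count}, so that
$\la_i+\la_j-(2k+j-i)=|a_i|-a_j-(r-i)$. The right hand side is positive if
$i\leq r$ and is not positive if $i>r$.

An {\em index sequence} is a sequence $a=(a_1,\ldots,a_m)$ of non-zero
integers with distinct absolute values. Signed permutations act on it entry
by entry. We say that a simple reflection $s$ {\em raises} $a$ if
$sa\neq a$ and $s(a_i)\geq a_i$ for all $i$. Let $w\in W_n$ be
$k$-Grassmannian and $a=(w(k+1),\ldots,w(n))$. By the standard description
of minimal coset representatives, exactly one of the following holds for
each simple reflection $s\in W_n$:
\begin{itemize}
\item[(i)] $s$ raises $a$, and $sw$ is $k$-Grassmannian and shorter than $w$;
\item[(ii)] $s$ raises $-a$, and $sw$ is $k$-Grassmannian and longer than $w$;
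\item[(iii)] $s$ permutes the entries of $a$, and $sw=ws'$ is longer than
$w$, where $s'$ is a simple reflection in $W_P$.
\end{itemize}

\section{Index sequences and divided differences}\label{ddsec}

\subsection{}
Let $\kappa(u)$ be $2+\be u$ in type B, $1$ in type C, and $u\oplus u$ in
type D. For a non-zero integer $e$, define
\[
\phi_e(u;x)=\prod_{c=1}^{|e|-1}(u\oplus x_c)\ \ \text{if $e<0$},\qquad
\phi_e(u;x)=\frac{\kappa(u)}{\prod_{c=1}^e(u\ominus x_c)}\ \ \text{if $e>0$},
\]
with one exception: in type D we set
$\phi_1(u;x)=(u\oplus x_1)/(u\ominus x_1)$. For an index sequence $a$ and
variables $u_1,\ldots,u_m$, let
\[
M_a(u;x)=\prod_i\phi_{a_i}(u_i;x)\ \prod_{(h,i)\,:\,a_h<a_i}\hat u_i\
\prod_{h<i\,:\,a_h+a_i>0}(u_h\oplus u_i).
\]

\begin{defn}
In type D, an entry $a_i$ is {\em critical} if $a_i\geq2$ and each of
$1,\ldots,a_i-1$ is the absolute value of an entry of $a$. In types B and C
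no entry is critical. Let $\crit(a)$ be the set of positions of the
critical entries. For $J\subset\crit(a)$, let $a^J$ be obtained from $a$ by
negating the entries in the positions $J$. We define
\begin{equation}\label{Ndef}
N_a(u;x)=\sum_{J\subset\crit(a)}M_{a^J}(u;x)\prod_{i\in J}\epsilon_{a_i}(u_i;x),
\quad\text{where }\ \epsilon_e(u;x)=-\be^{e-1}\,\hat u\,\hat x_e.
\end{equation}
\end{defn}

Thus $N_a=M_a$ in types B and C, and in all types when $\be=0$. The factor
which a pair of entries contributes to $M_a$ depends only on the sign of
the entry of larger absolute value. Hence $N_a=f_1\cdots f_m$, where, with
$h$ running over the positions such that $|a_h|<|a_i|$,
\begin{equation}\label{fi}
f_i=\begin{cases}
\phi_{a_i}(u_i)\prod_h\hat u_h&\text{if $a_i<0$},\\
\phi_{a_i}(u_i)\prod_h\hat u_i(u_h\oplus u_i)
+\chi_i\,\epsilon_{a_i}(u_i)\,\phi_{-a_i}(u_i)\prod_h\hat u_h&\text{if $a_i>0$}.
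\end{cases}
\end{equation}
Here $\chi_i=1$ if $a_i$ is critical, and $\chi_i=0$ if not.

\subsection{}
Let $\om(u)$ be any function such that
\begin{equation}\label{omega}
s_i\om=\om\ \ (i\geq1),\qquad s_0\om=\om\cdot\frac{u\oplus x_1}{u\ominus x_1}.
\end{equation}
We will need two examples: $\prod_{c=1}^n(u\ominus x_c)$, for the group
$W_n$, and
\[
\Omega(u)=\prod_{z\in Z}\frac{u\oplus z}{u\ominus z}.
\]
Let $\Alt$ denote the signed sum over all permutations of
$u_1,\ldots,u_m$, and put
\[
\cA_a=\Alt(N_a)\,\om(u_1)\cdots\om(u_m).
\]
Reordering $a$ changes $\cA_a$ only by a sign.

\begin{lemma}\label{key}
If $s$ raises $a$, then $\pi_s\cA_a=\cA_{sa}$.
\end{lemma}
\begin{proof}
First let $s=s_r$ with $r\geq1$, and write $x=x_r$, $x'=x_{r+1}$, and
$\delta=(u\ominus x)(u\ominus x')$. We have
$\pi_sf=\hat x\hat x'\,\partial(f/\hat x)$, where
$\partial f=(f-sf)/(x-x')$. Using $u\oplus x=u+x\hat u$ and
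$u\ominus x=(u-x)/\hat x$, we find that
\begin{gather}
\pi_s(u\oplus x)=1,\qquad \pi_s\hat x=0,\qquad
\pi_s\bigl(\hat x\,(t\oplus x)\bigr)=\hat t\hat x\hat x',\label{ida}\\
\pi_s\frac1{u\ominus x}=\frac1\delta,\qquad
\pi_s\frac{t\oplus x}{u\ominus x}=\frac{u\oplus t}\delta,\label{idb}\\
\pi_s\frac{(u\oplus x)(t\oplus x)}{u\ominus x}=
\frac{(u\oplus u)(u\oplus t)}\delta-\hat u\hat t\hat x\hat x'.\label{idc}
\end{gather}
The entries of $a$ moved by $s$ are $-r-1$, or $r$, or both. The factors
\eqref{fi} of the remaining entries are $s$-invariant, are the same for $a$
and $sa$, and are symmetric in the variables of the moving entries. We may
therefore ignore them. Note also that $\phi_{-r}$ is $s$-invariant and
$\phi_{-r-1}(u)=\phi_{-r}(u)(u\oplus x)$.

If only $-r-1$ moves, the claim is the first identity in \eqref{ida}.
Suppose that only $r$ moves. Then $\pi_s\phi_r=\phi_{r+1}$ by \eqref{idb},
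where for $r=1$ in type D we use the second identity with $t=u$. If $r$ is
critical, the extra term in \eqref{fi} is $\hat x$ times an invariant, and
is killed by $\pi_s$. The entry $r+1$ of $sa$ is not critical, since
neither $r$ nor $-r$ occurs in $sa$. So the claim holds in this case.

Suppose now that both entries move, and let $u$ and $t$ be the variables of
$r$ and $-r-1$, respectively. With $h$ running over the positions such that
$|a_h|<r$, put
\[
P=\prod_h\hat u_h,\qquad Q=\prod_h\hat u\,(u_h\oplus u),\qquad
G=-\be^{r-1}P^2\phi_{-r}(u)\,\phi_{-r}(t).
\]
The product of the two relevant factors \eqref{fi} is
\begin{align*}
f&=PQ\,\hat u\,\phi_{-r}(t)\,\phi_r(u)\,(t\oplus x)
+\chi\,G\,\hat u^2\,\hat x\,(t\oplus x)&&\text{for $a$},\\
f'&=PQ\,\hat u\,\phi_{-r}(t)\,\phi_{r+1}(u)\,(u\oplus t)
+\chi'\,G\,\hat u\hat t\hat x'\,\be\,(u\oplus x)&&\text{for $sa$},
\end{align*}
where $\chi$ and $\chi'$ record whether $r$ and $r+1$ are critical in $a$
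and $sa$. We claim that
\[
\pi_sf=PQ\,\hat u\,\phi_{-r}(t)\,\phi_{r+1}(u)\,(u\oplus t)
+\chi'\,G\,\hat u^2\hat t\hat x\hat x'.
\]
For $r=1$ in type D we have $\chi=0$, $\chi'=1$, $P=Q=1$, $G=-1$, and this
is \eqref{idc}. In all other cases $\chi=\chi'$, and it follows from
\eqref{ida} and \eqref{idb}. Since $\be(u\oplus x)=\hat u\hat x-1$, we get
$\pi_sf-f'=\chi'G\,\hat u\hat t\hat x'$. This is symmetric in $u$ and $t$,
so its contribution is killed by $\Alt$.

It remains to treat $s_0$ and $s_\Box$. By \eqref{omega}, $\om\phi_e$ is
$s_0$-invariant when $|e|\geq2$. In types B and C, $s_0$ raises $a$ by
changing an entry $-1$ to $1$. We have
$(u\ominus x_1)-\hat\al_0(u\oplus x_1)=\al_0\,\kappa(u)$, so
$\pi_0\om=\om\phi_1$, as required. In type D, $s_0$ exchanges
$\om\phi_{-1}$ and $\om\phi_1$, and hence $s_0\cA_a=\cA_{s_0a}$. Moreover
$\pi_\Box=s_0\pi_1s_0$, and $s_\Box$ raises $a$ exactly when $s_1$ raises
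$s_0a$. The result follows from the case $r=1$.
\end{proof}

\subsection{}
Let $\Delta(u)=\prod_{i<j}(u_j-u_i)$.

\begin{prop}\label{inner}
Let $\mu$ be a shape with at most $m$ parts, and let $b_j=-w_\mu(k+j)$ for
$1\leq j\leq m$. Then
\[
\cA_b=\pi_{w_\mu}\Bigl(\Delta(u)\prod_{i=1}^m\om(u_i)\,\phi_{-k-1}(u_i;x)\Bigr).
\]
\end{prop}
\begin{proof}
If $\mu=\emptyset$, then $b_j=-k-j$ and
\[
\Alt(N_b)=\prod_i\hat u_i^{\,m-1}\phi_{-k-1}(u_i)\cdot
\det\Bigl(\,\prod_{c=k+1}^{k+j-1}\bigl(u_i/\hat u_i+x_c\bigr)\Bigr)_{i,j}.
\]
The determinant is the Vandermonde determinant of the $u_i/\hat u_i$, which
equals $\Delta(u)\prod_i\hat u_i^{\,1-m}$. This proves the claim for
$\mu=\emptyset$.

Otherwise write $w_\mu=sw_\nu$ with $|\nu|=|\mu|-1$, so that
$\nu\subset\mu$. We are in case (ii) of \S\ref{grass} for $w_\nu$, so $s$
lowers none of the numbers $-w_\nu(k+j)$. Some part $\nu_j$ with $j\leq m$
differs from $\mu_j$, and by the definition of the shape this forces $s$ to
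move $w_\nu(k+j)$. Thus $s$ raises $(-w_\nu(k+j))_{1\leq j\leq m}$, and we
conclude by induction and Lemma \ref{key}.
\end{proof}

\begin{cor}\label{outer}
Let $w\in W_n$ be $k$-Grassmannian and $a=(w(k+1),\ldots,w(n))$. Then
$\pi_s\cA_a=\cA_{sa}$ if $\ell(sw)<\ell(w)$, and $\pi_s\cA_a=-\be\cA_a$
otherwise.
\end{cor}
\begin{proof}
Case (i) of \S\ref{grass} is Lemma \ref{key}. In case (ii), $s$ raises
$sa$, so $\cA_a=\pi_s\cA_{sa}$, and we use $\pi_s^2=-\be\pi_s$. In case
(iii), let $\tau\in W_n$ be the $k$-Grassmannian element such that
$-\tau(k+1),\ldots,-\tau(n)$ is a rearrangement of $a$. By Proposition
\ref{inner}, $\cA_a=\pm\pi_\tau f$, where $f$ is $W_P$-invariant because
$\om\phi_{-k-1}$ is. Case (iii) also holds for $\tau$, say
$s\tau=\tau s'$. Therefore
$\pi_s\pi_\tau f=\pi_\tau\pi_{s'}f=-\be\,\pi_\tau f$.
\end{proof}

\section{The Giambelli formula}\label{giam}

\subsection{}
We give the variables generic complex values. Let $\rho_i=3^i\rho$, and let
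$D_i$ be the disc $|u|\leq\rho_i$ in types B and C, and the annulus
$\rho_i^{-1}\leq|u|\leq\rho_i$ in type D. We take $\rho$ large and then
$|\be|$ small, so that the interior of $D_1$ contains all of the finitely
many $z$, $x_c$, $y_c$ in use and their bars, and $|\be|\rho_m<1/10$.
Contour integrals are normalized so that they equal sums of residues. Define
\[
\langle f\rangle=\oint_{\partial D_1}\!\!\cdots\oint_{\partial D_m}
\frac{f(u)}{\cE(u)}\prod_{i=1}^m\frac{du_i}{\hat u_i^{\,m}},
\qquad\text{where}\quad
\cE(u)=\prod_i\kappa(u_i)\prod_{i<j}(u_i\oplus u_j).
\]
In type D, we assume throughout this section that $|Z|$ is even.

\begin{thm}\label{thmint}
Let $\la$ and $\mu$ be shapes with at most $m$ parts, and set
$a_i=w_\la(k+i)$ and $b_i=-w_\mu(k+i)$ for $1\leq i\leq m$. Then, in each
of the types {\em B}, {\em C}, and {\em D},
\[
\GG_{\la/\mu}(Z;X,Y)=
\Bigl\langle N_a(u;y)\,\Alt\bigl(N_b(u;x)\bigr)\prod_{i=1}^m\Omega(u_i)\Bigr\rangle.
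\]
\end{thm}

We begin with the case $\mu=\emptyset$, where the right hand side is
\[
\Phi_\la=\Bigl\langle N_a(u;y)\,\Delta(u)\prod_{i=1}^m\Omega(u_i)\,\phi_{-k-1}(u_i;x)\Bigr\rangle.
\]

\begin{lemma}\label{stable}
$\Phi_\la$ does not depend on the choice of $m\geq\ell(\la)$. In
particular, $\Phi_\emptyset=1$.
\end{lemma}
\begin{proof}
Suppose that $\la_m=0$ and write $u=u_m$. The entry $a_m$ is positive and
is the largest entry of $a$. In type D it exceeds $|w_\la(1)|$, so it is at
least $2$ and is not critical. The integrand for $m$ is therefore the
integrand for $m-1$ multiplied by $g(u)/(\hat u\,\hat u_1\cdots\hat u_{m-1})$,
where
\[
g(u)=\frac{\Omega(u)\prod_{c=1}^k(u\oplus x_c)\prod_{h<m}(u-u_h)}
{\prod_{c=1}^{a_m}(u\ominus y_c)\prod_{h\,:\,a_h<-a_m}(u_h\oplus u)}.
\]
All poles of $g$ lie in $D_m$. Apart from $\Omega$, there are $k+m-1$
linear factors in the numerator and, by \eqref{count}, $k+m$ in the
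denominator. Hence $g(\infty)=0$. Assume $\be\neq0$, as we may by
continuity. At $u=-1/\be$ we have $u\oplus t=-1/\be$ for every $t$, so
$g(-1/\be)=-\be\,\hat u_1\cdots\hat u_{m-1}$. The residue theorem now gives
\[
\oint_{\partial D_m}g(u)\,\frac{du}{\hat u}=-\frac{g(-1/\be)}{\be}
=\hat u_1\cdots\hat u_{m-1}.\qedhere
\]
\end{proof}

\subsection{}
For $v\in W_n$, let $f|_v$ be the result of substituting
\[
x_c\mapsto y_{-v(c)}\ \ (1\leq c\leq n),\qquad
Z\mapsto\{y_{v(c)}: 1\leq c\leq n,\ v(c)<0\}
\]
in $f(Z;X,Y)$.

\begin{lemma}\label{local}
If $w_\la$ and $v$ lie in $W_n$, then $\Phi_\la|_v=\GG_{w_\la}|_v$.
\end{lemma}
\begin{proof}
Take $m=n-k$, and set $\xi_j=y_{v(k+j)}$ and
$\om(u)=\prod_{c=1}^n(u\ominus y_c)$. The substitution sends
$\Omega(u)\prod_{c=1}^n(u\oplus x_c)$ to $\om(u)$. Thus
\[
\Phi_\la|_v=\Bigl\langle\frac{P(u)\,\Delta(u)}{\prod_{i,j}(u_i\ominus\xi_j)}\Bigr\rangle,
\qquad\text{where}\quad P(u)=N_a(u;y)\prod_i\om(u_i).
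\]
For $0<|c|,|e|\leq n$, the product $\om(u)\phi_e(u;y)$ is a polynomial in
$u$, and
\begin{equation}\label{vanish}
\om(u)\,\phi_e(u;y)\ \text{ vanishes at $u=y_c$ whenever $c>e$}.
\end{equation}
It follows that the polynomial $P$ vanishes identically when $u_i=y_c$ and
$u_j=y_{-c}$, for any $i\neq j$. Indeed, consider the term of \eqref{Ndef}
indexed by $J$. If $a^J_i+a^J_j>0$, it has the factor $u_i\oplus u_j$.
Otherwise $c>a^J_i$ or $-c>a^J_j$, and \eqref{vanish} applies.

We integrate over $u_1,u_2,\ldots$ in this order. The zeros of $\kappa$,
and the points $\bar u_j$ with $j>i$, lie outside $D_i$. Suppose that
residues have been taken at $u_h=\xi_{\sigma(h)}$ for all $h<i$. The poles
at $u_i=\bar\xi_{\sigma(h)}$ are cancelled by the zeros of $P$ just found,
and those at $u_i=\xi_{\sigma(h)}$ are cancelled by $\Delta$. Only the
simple poles at the remaining $\xi_j$ contribute. Summing over the
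resulting permutations $\sigma$, we obtain
\begin{equation}\label{fixed}
\Phi_\la|_v=\frac{\cA_a(\xi_1,\ldots,\xi_m)}{\cE(\xi)\prod_{i<j}(\xi_i-\xi_j)},
\end{equation}
where $\cA_a=\Alt(P)$ is the function of \S\ref{ddsec}, formed with the
variables $Y$.

For a function $f$ on $W_n$ with values in $\mathbb Q(\be,y_1,\ldots,y_n)$,
define
\[
(\pi_sf)(v)=\bigl(f(v)-\hat\al_s\,s(f(sv))\bigr)/\al_s,
\]
where $s(y_c)=y_{s(c)}$ and $\al_s$ is written in the variables $Y$.
Consider the two families $f_{w_\la}(v)=\Phi_\la|_v$ and
$f_{w_\la}(v)=\GG_{w_\la}|_v$, indexed by the $k$-Grassmannian elements of
$W_n$. We claim that both satisfy
\begin{equation}\label{rec}
\pi_sf_w=\begin{cases}f_{sw}&\text{if }\ell(sw)<\ell(w),\\
-\be f_w&\text{otherwise,}\end{cases}\qquad f_w(1)=\delta_{w,1}.
\end{equation}
For the second family this follows from \eqref{atone} and \eqref{dd},
because $(s^y\GG_w)|_v=s(\GG_w|_{sv})$. The latter identity is immediate
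for $s_i$, $i\geq1$. For $s_0$ it holds since $y_1$ and $\bar y_1$ cancel
in $Z$, and the case of $s_\Box$ follows.

For the first family, the recursion follows from \eqref{fixed} and
Corollary \ref{outer}. When $v=1$ we have $\xi_j=y_{k+j}$. By
\eqref{vanish}, a term of $\cA_a(\xi)$ can be non-zero only if
$k+\sigma(i)\leq a^J_i$ for all $i$ and some permutation $\sigma$. This
forces $J=\emptyset$ and $a=(k+1,\ldots,n)$, that is, $w_\la=1$. In that
case the value is $1$, by Lemma \ref{stable}.

The equations \eqref{rec} express $f_w(sv)$ in terms of values of the
family at $v$. By induction on $\ell(v)$, the two families coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmint}]
Choose $p\geq k$ with $w_\la\in W_p$. By Lemma \ref{stable}, $\Phi_\la$ and
$\GG_{w_\la}$ involve only $Z$, $x_1,\ldots,x_p$, and $y_1,\ldots,y_p$. Put
$n=2p+|Z|$ and
\[
v=(p+1,\ldots,2p,\,1,\ldots,p,\,-2p-1,\ldots,-n)\in W_n.
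\]
The substitution $|_v$ replaces $x_1,\ldots,x_p$ and the elements of $Z$ by
the independent quantities $\bar y_{p+1},\ldots,\bar y_n$. Lemma
\ref{local} therefore gives $\GG_{w_\la}=\Phi_\la$.

Now apply $\pi^x_{w_\mu}$ to this equality. The operator is a combination
of substitutions which keep the variables inside $D_1$, and keep $|Z|$ even
in type D. It may therefore be applied under the integral sign. There it
acts only on $\Delta(u)\prod_i\Omega(u_i)\phi_{-k-1}(u_i;x)$, and
Proposition \ref{inner} with $\om=\Omega$ completes the proof.
\end{proof}

\section{Raising operators and tableaux}\label{rosec}

\subsection{}
We keep the notation of Theorem \ref{thmint}. Given a determinant whose
entries carry integer subscripts, let $\sT_i$ (respectively $\sS_j$) be the
operator which adds one to every subscript in row $i$ (respectively column
$j$). Set $R_{ij}=\sT_i\sT_j^{-1}$ and $L_{ij}=\sS_i\sS_j^{-1}$. On the
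determinant in \eqref{main}, these act on $\la$ and $\mu$ as described in
the introduction. The superscripts of the entries and the sets $\cC(\la)$,
$\cC(\mu)$ stay fixed.

In types B and C, let $d(e)=-e-1$ for $e<0$ and $d(e)=-e$ for $e>0$. Define
$c^{ij}_p$ by the Laurent expansion
\begin{equation}\label{cdef}
\sum_{p\in\mathbb Z}c^{ij}_p\,u^{-p}=u^{-d(a_i)-d(b_j)}\,\hat u^{\,i-j-1}\,
\frac{\Omega(u)\,\phi_{a_i}(u;y)\,\phi_{b_j}(u;x)}{\kappa(u)}
\end{equation}
on the circle $|u|=\rho_1$. The coefficient of $\be^r$ in $c^{ij}_p$ is a
homogeneous polynomial of degree $p+r$, and vanishes if $p<-r$. Hence
\eqref{main} is a finite sum in each degree in $\be$, and it makes sense
for infinite $Z$.

\begin{thm}\label{thmBC}
In types {\em B} and {\em C}, formula \eqref{main} holds for all $k$-strict
partitions $\la$ and $\mu$ with at most $m$ parts. The products are over
pairs $i<j\leq m$, and the denominators are expanded as geometric series.
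\end{thm}
\begin{proof}
The sequence $a$ increases and $b$ decreases, so the powers of $\hat u_i$
in $N_a$ and $N_b$ are $i-1$ and $m-i$. By \eqref{Cset}, the two-variable
factors of $N_a/\cE$ are the $(u_i\oplus u_j)^{-1}$ for
$(i,j)\in\cC(\la)$, and those of $N_b$ are the $u_i\oplus u_j$ for
$(i,j)\in\cC(\mu)$. Write
\[
u_i\oplus u_j=u_j\,(1+u_i/u_j+\be u_i).
\]
For $i<j$, the geometric series for the inverse of the bracket converges on
the contours. Let $\gamma_j(\la)$ be the number of $i$ with
$(i,j)\in\cC(\la)$. The definition of the shape and \eqref{count} give
\[
d(a_i)-\gamma_i(\la)=\la_i-k-i,\qquad d(b_j)+\gamma_j(\mu)=k+j-\mu_j-1.
\]
Consider a term of $\Alt(N_b)$ in which $b_j$ is attached to the variable
$u_i$. Apart from the brackets, the factors of the integrand which involve
$u_i$ multiply to $u_i^{\la_i-\mu_j+j-i-1}\sum_pc^{ij}_pu_i^{-p}$. The
integral of this is $c^{ij}_{\la_i-\mu_j+j-i}$, and each further factor
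$u_i$ adds one to the subscript. The brackets for $\la$ thus act on the
rows of the determinant, and those for $\mu$ act on its columns.
\end{proof}

\subsection{}
In type D, fix $J\subset\crit(a)$, $K\subset\crit(b)$, and
$I\subset\{1,\ldots,m\}$. Put $a'=a^J$, $b'=b^K$, and
$n_{ij}=\#\{h:a'_h<a'_i\}+\#\{h:b'_h<b'_j\}-m$. Let $g_{ij}(u)$ be the function
\[
\hat u^{\,n_{ij}}\,\phi_{a'_i}(u;y)\,\phi_{b'_j}(u;x)/\kappa(u),
\]
multiplied by $\epsilon_{a_i}(u;y)$ if $i\in J$, and by
$\epsilon_{b_j}(u;x)$ if $j\in K$. Define $g^{ij}_p$ to be the coefficient
of $u^{-p-1}$ in the Laurent expansion
\[
\text{of }\ \Omega(u)\,g_{ij}(u)\ \text{ on $|u|=\rho_1$, if $i\notin I$;}\qquad
\text{of }\ g_{ij}(u)\prod_{z\in Z}\hat z\ \text{ at $u=0$, if $i\in I$.}
\]

\begin{thm}\label{thmD}
In type {\em D}, for all shapes $\la$ and $\mu$ with at most $m$ parts and
any $Z$, we have
\[
\GG_{\la/\mu}(Z;X,Y)=\sum_{I,J,K}(-1)^{|I|}\,
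\frac{\prod_{i<j\,:\,b'_i+b'_j>0}(\sS_i\oplus\sS_j)}
{\prod_{i<j\,:\,a'_i+a'_j<0}(\sT_i\oplus\sT_j)}\,
\det\bigl(g^{ij}_0\bigr)_{1\leq i,j\leq m}.
\]
Here $(\sT_i\oplus\sT_j)^{-1}$ is expanded as a power series in $\sT_i$ if
$j\notin I$, and in $\sT_j$ if $j\in I$. When $\be=0$, only the terms with
$J=K=\emptyset$ occur.
\end{thm}
\begin{proof}
Suppose first that $|Z|$ is even. Expand $N_a$ and $N_b$ in Theorem
\ref{thmint} by \eqref{Ndef}, and write each $\partial D_i$ as its outer
circle minus its inner circle. Let $I$ be the set of indices for which the
inner circle is chosen. For $i<j$, we have $|u_j|\geq3|u_i|$ if $j\notin I$
and $|u_i|\geq3|u_j|$ if $j\in I$. The stated expansions therefore
converge, and the integrals are evaluated as in the proof of Theorem
\ref{thmBC}.

We must justify replacing $\Omega(u_i)$ by $\Omega(0)=\prod_z\hat z$ for
$i\in I$. An alternating function is divisible by $\Delta(u)$, so the
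integrand is the product of
\[
\prod_i\frac1{\kappa(u_i)}\,\prod_{i<j}\frac{u_j-u_i}{u_i\oplus u_j}
\]
and a function which is regular for $u_i$ ($i\in I$) inside the inner
circles. Integrate over these circles, from the smallest to the largest. At
each step the only pole is the simple pole of $1/\kappa(u_i)$ at $u_i=0$,
where the two-variable factors involving $u_i$ become $\pm1$. So only the
value $\Omega(0)$ enters. Finally, the case of odd $|Z|$ follows by letting
one variable in $Z$ tend to zero.
\end{proof}

\begin{example}
The terms indexed by critical entries cannot be dropped. Take $k=1$,
$\mu=\emptyset$, and $w_\la=s_2s_1=(3,1,2)$, so that $a=(1,2)$ and the
entry $2$ is critical. Let $Z=\{z_1,z_2\}$ and $g=z_1\oplus z_2$. When
$X=0$ the inner circles contribute nothing, and we may then set $Y=0$.
Taking residues at $z_1$ and $z_2$, the terms $J=\emptyset$ and $J=\{2\}$
give
\[
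g^2-\be z_1z_2\,g\,\hat g\qquad\text{and}\qquad\be z_1z_2\,g\,\hat g,
\]
respectively. Their sum is $g^2$, which is the coefficient of
$\eta_{s_2s_1}$ in $F(z_1)F(z_2)$.
\end{example}

\subsection{}
We now work in type C with $\be=0$. Put $H_e(t;x)=\prod_{c<|e|}(1+x_ct)$
for $e<0$ and $H_e(t;x)=\prod_{c\leq e}(1-x_ct)^{-1}$ for $e>0$. Then
\eqref{cdef} reads
\begin{equation}\label{czero}
\sum_pc^{ij}_pt^p=H_{a_i}(t;y)\,H_{b_j}(t;x)\,\sum_pq_pt^p.
\end{equation}

A compatible pair $(\la,\mu)$ is a {\em $k$-horizontal strip} if some
reduced word for $w_\la w_\mu^{-1}$ is a subword of
$(\ldots,2,1,0,0,1,2,\ldots)$. The number of such subwords is written
$2^{n(\la/\mu)}$. By \cite[Prop.\ 5]{T1}, this agrees with the definition
in terms of Young diagrams given in \cite[\S5.3]{T1}.

A {\em $k$-tritableau} $U$ of shape $\la/\mu$ is a chain of shapes from
$\mu$ to $\la$, with one (possibly empty) step for each letter of the
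alphabet
\[
\cdots<2'<1'<1<2<\cdots<1''<2''<\cdots.
\]
Step $i$ is a $k$-horizontal strip. Step $i'$ (respectively $i''$) is a
compatible pair whose skew element has a decreasing (respectively
increasing) reduced word with all letters at least $i$. The monomial
$(xyz)^U$ has a factor $x_i$, $z_i$, or $y_i$ for each box of step $i'$,
$i$, or $i''$, and $n(U)$ is the sum of the exponents $n$ over the unmarked
steps. The corresponding fillings of $\la/\mu$ are described in
\cite[Def.\ 4]{T4}, where $Y$ has the opposite sign. A {\em $k$-tableau} is
a $k$-tritableau with only unmarked letters.

\begin{cor}\label{tab}
For any $k$-strict partitions $\la$ and $\mu$ with at most $m$ parts, and
$c^{ij}_p$ given by \eqref{czero}, we have
\[
\frac{\prod_{(i,j)\in\cC(\mu)}(1+L_{ij})}{\prod_{(i,j)\in\cC(\la)}(1+R_{ij})}\,
\det\bigl(c^{ij}_{\la_i-\mu_j+j-i}\bigr)=\sum_U2^{n(U)}(xyz)^U,
\]
summed over all $k$-tritableaux $U$ of shape $\la/\mu$.
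\end{cor}
\begin{proof}
By Theorem \ref{thmBC}, the left hand side is $\GG_{\la/\mu}$ at $\be=0$.
If $(\la,\mu)$ is compatible, this is the Schubert polynomial of
$w_\la w_\mu^{-1}$, which equals the right hand side by
\cite[Thm.\ 2]{T4}. If not, then it is zero, and there are no tritableaux,
since a chain of compatible pairs has compatible ends.
\end{proof}

Setting $X=Y=0$ gives \eqref{simple}. If instead $\mu=\emptyset$ and $Y=0$,
column operations reduce the determinant to
$\det(\vartheta_{\la_i+j-i})=\prod_{i<j}(1-R_{ij})\,\vartheta_{\la_1}\cdots\vartheta_{\la_m}$,
and we recover \eqref{old}.

A $k$-tableau is {\em standard} if each of $1,\ldots,r$ occurs once, where
$r=|\la|-|\mu|$. For a compatible pair, the standard $k$-tableaux
correspond to the reduced words for $w_\la w_\mu^{-1}$, and each has
$n(T)=r$. The coefficient of $z_1\cdots z_r$ in $q_{p_1}\cdots q_{p_m}$ is
$2^rr!/(p_1!\cdots p_m!)$ when $\sum p_i=r$. Taking this coefficient in
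\eqref{simple} gives an analogue of Aitken's determinant.

\begin{cor}\label{aitken}
The number of standard $k$-tableaux of shape $\la/\mu$ is
\[
r!\ \frac{\prod_{(i,j)\in\cC(\mu)}(1+L_{ij})}{\prod_{(i,j)\in\cC(\la)}(1+R_{ij})}\,
\det\Bigl(\frac1{(\la_i-\mu_j+j-i)!}\Bigr)_{1\leq i,j\leq m},
\]
where $1/p!=0$ for $p<0$.
\end{cor}

\begin{example}
Let $k=1$ and $m=2$. For $(3,2)/(3)$ we have $\cC(\la)=\{(1,2)\}$ and
$\cC(\mu)=\emptyset$, so \eqref{simple} gives $q_2-q_1^2+q_2=0$. For
$(4,2)/(4)$ the pair $(1,2)$ also lies in $\cC(\mu)$, and the operator
$L_{12}$ contributes the further term $q_1^2-q_2=q_2$. The two skew
diagrams have the same boxes, and their functions are $0$ and $q_2$, as in
\cite[Example 8(c)]{T1}. For $\la=(4,1)$ and $\mu=\emptyset$, Corollary
\ref{aitken} gives $5!\,(1/4!-2/5!)=3$, the number of reduced words for
$w_\la=(2,-3,1)$.
\end{example}

\end{document}
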